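\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}_{\mathrm{cusp}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Central $L$-values and $(\chi,b)$-factors]{Central $L$-values, Periods and $(\chi,b)$-factors of Cuspidal Automorphic Representations of Unitary Groups}
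\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Wu showed that a cuspidal automorphic representation $\sigma$ of a unitary group has a non-zero period over a large unitary subgroup when a longest summand of its global Arthur parameter has the form $(\chi,b)$, with $\chi$ a character. We drop the assumption that the summand is longest and give a necessary and sufficient condition, in terms of central $L$-values and local $L$-factors. We compute the size of the largest non-zero period for every $\sigma$, and decide which smaller subgroups carry a period. Examples show that both the global and the local obstructions occur.
\end{abstract}
\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, $\A$ the ring of adeles of $F$, and $G(X)$ the unitary group of a skew-Hermitian space $X$ of dimension $m$. The endoscopic classification attaches to an irreducible cuspidal automorphic representation $\sigma$ of $G(X)(\A)$ a global Arthur parameter $\psi_\sigma=\boxplus_i(\tau_i,b_i)$. The $(\tau,b)$-theory of Jiang (\cite{Ji}) asks for period integrals that detect its simple summands. For a summand $(\chi,b)$ with $\chi$ a character, Jiang and Wu (\cite{JW}), adapting \cite{GJS}, proposed the integrals
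\begin{equation}\label{eq:period}
\cP_{Y_0,Z}(f,\phi)=\int_{[G(Z)]}\overline{f(g)}\,\theta_{X,Y_0}(g,1,\phi)\,dg,\qquad f\in\sigma .
\end{equation}
Here $Z\subset X$ is a non-degenerate subspace, $Y_0$ is an anisotropic Hermitian space, possibly zero, and the theta series is formed with the splitting character $\chi$. We call $2\dim Z-m-\dim Y_0$ the \emph{index} of the period, and write $\beta(\sigma,\chi)$ for the largest index of a period that does not vanish identically.

The main theorem of Jiang and Wu (\cite[Theorem 5.4]{JW}) says that $\beta(\sigma,\chi)\ge b$ if $(\chi,b)$ occurs in $\psi_\sigma$ with $b$ maximal. As is made explicit in \cite[Section 2]{Wu3}, the argument needs $b$ to be the largest of \emph{all} the $b_i$. Wu proved an equivalence for generic parameters in \cite{Wu3}, and related the problem to the poles of an Eisenstein series in \cite{Wu2}. The theorems of Yamana (\cite{Ya}) and Gan--Qiu--Takeda (\cite{GQT}) decide the non-vanishing of the underlying theta lifts in terms of the complete $L$-function of $\sigma$. For non-generic parameters, however, that $L$-function is not determined by $\psi_\sigma$.

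In this paper we treat all parameters, over all number fields. Let $b$ be maximal only among the summands $(\chi,\ast)$. Our main result (Theorem~\ref{thm:main}) is that $\beta(\sigma,\chi)\le b$, with equality if and only if
\begin{equation}\label{eq:central}
L(\tfrac12,\tau_i\times\chi^{-1})\neq0\quad\text{whenever $b_i-b$ is odd and positive,}
\end{equation}
and at each non-split place the local $L$-factors of $\sigma$ and of $\psi_\sigma$, twisted by $\chi^{-1}$, have poles of the same order at $s=\frac{b+1}{2}$. The local condition is automatic if all $b_i\le b+1$. If all $b_i\le b$, we recover the theorem of Jiang and Wu, with the exact value of the index and with $Y_0$ unique. When the conditions fail, $\beta(\sigma,\chi)$ is still given by an exact formula. They do fail: for every $b'>b$ there is a $\sigma$ with parameter $(\chi,b)\boxplus(\mu,b')$ and no non-zero period of positive index. On the other hand, if a parameter is cohomological at two non-split real places, then \eqref{eq:central} alone decides whether \emph{some} cuspidal representation with that parameter has a non-zero period of index $b$.

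The idea of comparing the two $L$-functions is due to M\oe glin (\cite{Moe}). She showed, for symplectic and special orthogonal groups and under hypotheses at the archimedean places, that the $L$-function of the representation has fewer poles than that of its parameter, and applied this to Eisenstein series and theta lifts. At finite places such an inequality is also a consequence of the closure ordering studied in \cite{HLLZ}. We need it for all unitary groups at all places, and prove it by expanding in standard modules, much as exponents are bounded in \cite{BMM}. That a vanishing central value can obstruct a theta lift is familiar from the work of Chenevier and Lannes on unimodular lattices (\cite{CL}).

Section~\ref{sec:L} compares the two $L$-functions. In Section~\ref{sec:theta} we deduce a formula for the lowest occurrence of $\sigma$ (Theorem~\ref{thm:LO}). Section~\ref{sec:ex} contains the examples. They also show that the relation between the lowest occurrence and the poles of Eisenstein series stated in \cite[Theorem 3.1]{JW} and \cite{Wu2} needs a further hypothesis. In Section~\ref{sec:period} we first fix $Y_0$ and determine exactly which $Z$ of less than the largest possible dimension carry a non-zero period (Theorem~\ref{thm:whichZ}). In the largest dimension we prove existence but do not classify the $Z$. We then prove the main result and its version for packets (Theorem~\ref{thm:packet}).

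\section{Poles of Certain $L$-functions}\label{sec:L}

\subsection{Notation and preliminary}
We write $[G]=G(F)\backslash G(\A)$ and $\N=\{0,1,\dots\}$. The set of irreducible cuspidal automorphic representations of $G(X)(\A)$, taken with their smooth vectors, is $\Ac(G(X))$. Global $L$-functions are complete unless marked by a superscript $S$. Fix a character $\chi$ of $E^\times\backslash\A_E^\times$ whose restriction to $\A^\times$ is $\varepsilon_{E/F}^{\epsilon_\chi}$, with $\epsilon_\chi\in\{0,1\}$. Put
\[
\cC=\{c\in\N : c\equiv m-\epsilon_\chi \bmod 2\},\qquad s_c=\tfrac{c+1}{2}.
\]

A global Arthur parameter is a sum $\psi=\boxplus_i(\tau_i,b_i)$ of distinct pairs, where $\tau_i$ is a conjugate self-dual cuspidal representation of $\GL_{n_i}(\A_E)$ of sign $(-1)^{m-b_i}$ and $\sum n_ib_i=m$. In particular $b_i\in\cC$ if $\tau_i=\chi$. Put $B=\max b_i$. Let $\Psi$ be the isobaric sum of the $\tau_i|\cdot|^j$ for $j=\frac{1-b_i}{2},\frac{3-b_i}{2},\dots,\frac{b_i-1}{2}$. Every $\sigma\in\Ac(G(X))$ has a unique parameter $\psi_\sigma$ for which $\Psi_v$ is the standard base change of $\sigma_v$ at almost all $v$ (\cite{Mok,KMSW,CZ}). For the results on which \cite{Mok} depends, see \cite{AGIKMS,HD}.

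We do not use the multiplicity formula for $G(X)$, but only the following identity. Let $L^2_\psi(X)$ be the part of the discrete spectrum with parameter $\psi$. No proper Levi subgroup contributes to the $\psi$-part of the trace formula, because the summands of $\psi$ are distinct and conjugate self-dual. So the stabilisation (\cite[Section 3.3]{KMSW}) and the stable multiplicity formula (\cite[Theorem 5.1.2]{Mok}) give
\begin{equation}\label{eq:trace}
\tr\big(\otimes_v f_v\mid L^2_\psi(X)\big)=\sum_{\psi=\psi_1\boxplus\psi_2}a(\psi_1,\psi_2)\prod_vD_v^{\psi_1,\psi_2}(f_v).
\end{equation}
The sum is over decompositions into parts of dimensions $m_1\ge m_2\ge0$. The constants do not depend on $X$, and $a(\psi,0)\ne0$. The virtual character $D_v^{\psi_1,\psi_2}$ is the endoscopic transfer of the stable virtual character $S_{1,v}\otimes S_{2,v}$ of the quasi-split group $\U(m_1)\times\U(m_2)$, where the twisted transfer of $S_{i,v}$ is the twisted character of $\Psi_{i,v}$ (\cite[Theorem 3.2.1]{Mok}). Transfer factors are normalised for pure inner forms as in \cite{KMSW}, so $D_v^{\psi_1,\psi_2}$ depends on $X$ only through $X_v$.

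Outside a fixed finite set of places, the fundamental lemma shows that $D_v^{\psi_1,\psi_2}$ has a single spherical constituent, with coefficient $1$ and base change $\Psi_v$. At a split place, transfer is parabolic induction, which is irreducible on unitary representations of general linear groups. There $D_v^{\psi_1,\psi_2}$ is a multiple of the irreducible character with base change $\Psi_v$.

\subsection{Certain local factors}
Fix a non-split place $v$ and $c\in\cC$. For an irreducible representation $\pi$ of a unitary group over $F_v$, or of $\GL_n(E_v)$, let $\fp(\pi)$ be the order of the pole of $L(s,\pi\times\chi_v^{-1})$ at $s=s_c$. For unitary groups we use the factors of the doubling method (\cite{LR,Ya}). If $\pi$ is the Langlands quotient of the standard module $I(\pi)=\delta_1\times\dots\times\delta_k\rtimes\pi_0$, with $\delta_j$ essentially square-integrable of positive exponent and $\pi_0$ tempered, then
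\[
L(s,\pi\times\chi_v^{-1})=L(s,\pi_0\times\chi_v^{-1})\prod_jL(s,\delta_j\chi_v^{-1})L(s,\delta_j^*\chi_v^{-1}),
\]
where $*$ denotes the conjugate dual. Only the factors involving $\delta_j^*$ can have a pole at $s_c>0$.

\begin{lemma}\label{lem:sub}
If $\pi'$ is an irreducible subquotient of $I(\pi)$, then $\fp(\pi')\le\fp(\pi)$.
\end{lemma}

\begin{proof}
For general linear groups this is part of the Godement--Jacquet theory (\cite{Ja}). We treat unitary groups.

Let $v$ be finite. An essentially square-integrable $\delta$ embeds in $\rho\times\rho|\cdot|^{-1}\times\cdots$ for a supercuspidal $\rho$, which we call the top of the segment $\delta$. Then $\fp(\pi)$ is the number of $\delta_j^*$ with top $\chi_v|\cdot|^{-s_c}$. Call a segment \emph{low} if its top is $\chi_v|\cdot|^a$ with $a\in-s_c-\N$.

The representation $\pi'$ embeds in $\delta_1'^*\times\dots\times\delta_l'^*\rtimes\pi_0'$, with exponents in increasing order. A segment that is not low and precedes a low one either lies on a different line or contains it. So the two commute, and we may move all low segments to the front. Hence a Jacquet module of $\pi'$, and therefore of $I(\pi)$, has a constituent
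\[
\chi_v|\cdot|^{a_1}\otimes\dots\otimes\chi_v|\cdot|^{a_n}\otimes\pi''
\]
with all $a_i\in-s_c-\N$ and exactly $\fp(\pi')$ of them equal to $-s_c$. By the geometric lemma, this sequence of characters is a shuffle of initial parts of the $\delta_j$, initial parts of the $\delta_j^*$, and a sequence from a Jacquet module of $\pi_0$. The top of $\delta_j$ has positive exponent. By Casselman's criterion, a sequence from $\pi_0$ begins with a non-negative exponent. So only the low $\delta_j^*$ contribute. A low segment can contain $\chi_v|\cdot|^{-s_c}$ only as its top, whence $\fp(\pi')\le\fp(\pi)$.

Let $v$ be real, and write $\chi_v(z)=z^\kappa\bar z^{-\kappa}$. On $\C^\times$ the parameter of $\pi$ is $\bigoplus_iz^{\lambda_i}\bar z^{-\lambda_{w(i)}}$, for an involution $w$. The $i$-th character gives a pole if and only if
\[
\lambda_i\in\kappa-s_c-\N\quad\text{and}\quad\lambda_{w(i)}\in\kappa+s_c+\N .
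\]
The geometric parameter of $\pi$ in the sense of \cite{ABV} is the orbit of a pair $(y,\Lambda)$. Here $y$ lies in the non-identity component of the $L$-group, so it is a non-degenerate bilinear form. It pairs the $i$-th basis vector only with the $w(i)$-th. The canonical flat $\Lambda$ through $\lambda=\diag(\lambda_i)$ determines the subspaces $V_{\ge a}=\bigoplus_{n\in\N}\ker(\lambda-a-n)$. Since $\lambda_i+\lambda_{w(i)}$ is an integer, we get
\[
\fp(\pi)=\dim\{x\in V_{\ge\kappa+s_c}: y(x,V_{\ge\kappa+1-s_c})=0\}.
\]
This is an upper semicontinuous function of $(y,\Lambda)$. By \cite[Corollary 1.25]{ABV}, $\pi'$ occurs in $I(\pi)$ only if the orbit of $\pi$ lies in the closure of the orbit of $\pi'$. The lemma follows.
\end{proof}

The decomposition matrix of the standard modules is unitriangular. So the characters of the $\pi$ with $\fp(\pi)\le n$ span the same space $R_n$ as the characters of the corresponding $I(\pi)$. The same holds for the twisted characters of the conjugate self-dual representations of a general linear group.

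\subsection{Comparison with the Arthur parameter}
Let $\sigma\in\Ac(G(X))$ and $\psi=\psi_\sigma$. For $c\in\cC$ and any place $v$, define
\begin{align*}
d_v(c)&=\ord_{s=s_c}\frac{L(s,\sigma_v\times\chi_v^{-1})}{L(s,\Psi_v\times\chi_v^{-1})}, & d(c)&=\sum_vd_v(c),\\
z(c)&=\sum_{\substack{b_i>c\\ b_i-c\text{ odd}}}\ord_{s=\half}L(s,\tau_i\times\chi^{-1}), & k(c)&=\#\{i:\tau_i=\chi,\ b_i>c\},
\end{align*}
where $\ord$ is the order of vanishing. Almost all $d_v(c)$ are zero.

\begin{prop}\label{prop:defect}
We have $d_v(c)\ge0$ for every $v$, and $d_v(c)=0$ if $v$ splits in $E$.
\end{prop}

\begin{proof}
Fix a decomposable function $f^v$ of positive type, away from $v$, with $\tr\sigma^v(f^v)>0$. As a function of $f_v$, the left side of \eqref{eq:trace} is a sum of irreducible unitary characters with non-negative coefficients, and the coefficient of $\sigma_v$ is positive. By linear independence of characters, $\sigma_v$ occurs in some $D_v^{\psi_1,\psi_2}$. This settles the split case.

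Let $v$ be non-split. The stable virtual character $S_{i,v}$ is a combination of the stable standard characters attached to Langlands parameters $\phi_i$. Its twisted transfer is the same combination of twisted standard characters (compare \cite[(2.2.9)--(2.2.12)]{Ar}). By Lemma~\ref{lem:sub} for $\GL_{m_i}(E_v)$, each $\phi_i$ that occurs satisfies $\fp(\phi_i)\le\fp(\Psi_{i,v})$, where $\phi_i$ is viewed as a parameter of that group.

Endoscopic transfer commutes with parabolic induction and takes tempered virtual characters to tempered ones. So the transfer of the stable standard character of $\phi_1\times\phi_2$ is a combination of standard characters whose inducing data $\delta_j$ are those of $\phi_1\oplus\phi_2$. Hence $D_v^{\psi_1,\psi_2}\in R_n$ for $n=\fp(\Psi_{1,v})+\fp(\Psi_{2,v})=\fp(\Psi_v)$. It follows that $\fp(\sigma_v)\le\fp(\Psi_v)$.
\end{proof}

\begin{prop}\label{prop:order}
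Let $c\in\cC$. The order of $L(s,\sigma\times\chi^{-1})$ at $s_c$ is $z(c)+d(c)-2k(c)-1$ if $(\chi,c)$ is a summand of $\psi$, and $z(c)+d(c)-2k(c)$ otherwise.
\end{prop}

\begin{proof}
The order is $d(c)$ plus that of $L(s,\Psi\times\chi^{-1})$. The latter is the sum of the orders of the $L(s,\tau_i\times\chi^{-1})$ at the points
\begin{equation}\label{eq:points}
1+\tfrac{c-b_i}{2},\quad 2+\tfrac{c-b_i}{2},\quad\dots,\quad\tfrac{c+b_i}{2}.
\end{equation}
These functions have no zero outside the strip $0<\mathrm{Re}(s)<1$ (\cite{JS}). The only point of \eqref{eq:points} that can lie in the strip is $\half$, which occurs exactly when $b_i-c$ is odd and positive. There are real poles only for $\tau_i=\chi$, namely simple poles at $0$ and $1$. In that case $b_i\equiv c\bmod 2$, and \eqref{eq:points} contains both poles if $b_i>c$, one if $b_i=c$, and none if $b_i<c$.
\end{proof}

\begin{lemma}\label{lem:auto}
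We have $d_v(c)=0$ in each of the following cases.
\begin{enumerate}
\item $B\le c+1$.
\item The pair $(\chi,c)$ is a summand of $\psi$, the place $v$ is archimedean, and $\Psi_v$ has regular infinitesimal character.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:defect}, it is enough to show that $\fp(\Psi_v)=0$ for non-split $v$. The exponents of the generic unitary representation $\tau_{i,v}$ are less than $\half$ in absolute value. So its local factor is finite for $s\ge\half$, and (1) follows from \eqref{eq:points}.

For (2), a pole would come from a character $z^\alpha\bar z^{\alpha'}$ in the parameter of some $\tau_{i,v}\chi_v^{-1}$ and a shift $j$, with $|j|\le\frac{b_i-1}{2}$, such that $\alpha+j$ and $\alpha'+j$ lie in $-s_c-\N$. This excludes $(\tau_i,b_i)=(\chi,c)$. Since $|\alpha+\alpha'|<1$, we have $\alpha-j>s_c-1$. So the string $\alpha+j,\alpha+j+1,\dots,\alpha-j$ contains $s_c-1=\frac{c-1}{2}$. The summand $(\chi,c)$ contributes the same number to the infinitesimal character of $\Psi_v\chi_v^{-1}$, contrary to regularity.
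\end{proof}

\section{Lowest Occurrence in Theta Correspondences}\label{sec:theta}

\subsection{Theta lifts for unitary groups}
Fix a non-trivial character of $F\backslash\A$. Let $Y$ be a Hermitian space with $\dim Y\equiv\epsilon_\chi \bmod 2$. We form the Weil representation $\omega$ of $G(X)\times G(Y)$ as in \cite{GI}, using $\chi$ for the splitting over $G(X)$ and a character $\chi_2$ with $\epsilon_{\chi_2}\equiv m$ for the splitting over $G(Y)$. The theta lift of $\sigma$ is spanned by the functions
\[
h\mapsto\int_{[G(X)]}\overline{f(g)}\,\theta_{X,Y}(g,h,\Phi)\,dg,\qquad f\in\sigma .
\]
The complex conjugation follows \cite{Wu2}. Conjugating \eqref{eq:period} and changing the sign of the form on $Y_0$ gives the period on $\sigma\otimes\chi^{-1}$ considered in \cite{JW}.

For $Y_0$ anisotropic, let $Y_r=Y_0\perp\cH_r$, where $\cH_r$ is split of dimension $2r$. We write $\theta_r(f,\Phi)$ for the above function on $G(Y_r)(\A)$ and $\Theta_r(\sigma)$ for the lift. The lowest occurrence $\LO(\sigma)$ is the least dimension of a $Y$, in any Witt tower, to which the lift is non-zero. We use the following known results.

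\begin{enumerate}
\item[(T1)] In each tower the first non-zero lift $\Theta_{r_0}(\sigma)$ has $r_0\le m$ and is cuspidal and irreducible. The later lifts are orthogonal to all cusp forms (\cite[Theorems 5.1 and 5.3]{Wu1}).

\item[(T2)] The function $L(s,\sigma\times\chi^{-1})$ is finite at $\half$ and has at most simple poles. Let $c\in\cC$ be positive. If there is a pole at $s_c$, then $\LO(\sigma)\le m-c$. If $\LO(\sigma)=m-c$, then there is a pole at $s_c$ (\cite[Sections 9 and 10]{Ya}).

\item[(T3)] Let $c\in\cC$ with $c\le m$, and suppose $\LO(\sigma)\ge m+c$. Then equality holds if and only if $L(s_c,\sigma\times\chi^{-1})\ne0$ and all local lifts of $\sigma$ to some global $Y$ of dimension $m+c$ are non-zero (\cite{Ya} for $c=0$, and \cite[Theorem 1.3(i),(iii)]{GQT} for $c>0$).

\item[(T4)] At a non-split place, the dimensions of first occurrence of an irreducible representation of $G(X_v)$ in two different Witt towers of the given parity have sum at least $2m+2$. Equality holds for the two towers if $v$ is finite, and for some pair of towers if $v$ is real (\cite{SZ}). At a split place the lift is non-zero when $\dim Y\ge m$.

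\item[(T5)] The correspondence of supercuspidal supports (\cite{Ku,MVW,Mi}) and the classification of isobaric representations (\cite{JS}) give the following. If the lift $\pi$ of $\sigma$ to $Y$ is non-zero and cuspidal, then for $c>0$
\begin{align*}
\psi_\sigma&=(\psi_\pi\otimes\chi\chi_2^{-1})\boxplus(\chi,c)&&\text{if }\dim Y=m-c,\\
\psi_\pi\otimes\chi\chi_2^{-1}&=\psi_\sigma\boxplus(\chi,c)&&\text{if }\dim Y=m+c .
\end{align*}
Also, let $v$ be an inert place where $\sigma$ and $\chi$ are unramified. If $\sigma_v$ has a non-zero lift in dimension $m-c$, with $c\ge2$, then $\chi_v|\cdot|^{(c-1)/2}$ occurs in its Satake parameter.
\end{enumerate}

\subsection{A formula for the lowest occurrence}

\begin{thm}\label{thm:LO}
For $\sigma\in\Ac(G(X))$, the following hold.
\begin{enumerate}
\item Every summand $(\chi,b)$ of $\psi_\sigma$ satisfies $z(b)+d(b)\ge2k(b)$. We have $\LO(\sigma)<m$ if and only if equality holds for some such $b$. In that case $\LO(\sigma)=m-b$ for the largest $b$ with equality.
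\item Otherwise $\LO(\sigma)=m+c$, where $c$ is the least element of $\cC$ such that $(\chi,c)$ is not a summand of $\psi_\sigma$, $z(c)+d(c)=2k(c)$, and all local lifts of $\sigma$ to some global $Y$ of dimension $m+c$ are non-zero.
\item In all cases $\LO(\sigma)\le m+c$ for the least $c\in\cC$ with $c>B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:order}, the inequality says that the pole at $s_b$ is at most simple, and equality says that there is a pole. By (T2) the inequality holds, and equality implies $\LO(\sigma)\le m-b$. Conversely, let $\LO(\sigma)=m-b<m$. Then $(\chi,b)$ is a summand by (T1) and (T5), and there is a pole at $s_b$ by (T2).

(2) Write $\LO(\sigma)=m+c_0$, so that $0\le c_0\le m+1$ by (T1). By (T2) there is no pole at any $s_c$. The pair $(\chi,c_0)$ is not a summand of $\psi_\sigma$, for otherwise (T5) would give a cuspidal representation whose parameter has a repeated summand. The local lifts in dimension $m+c_0$ are non-zero because a global one is. If $c_0\le m$, then $z(c_0)+d(c_0)=2k(c_0)$ by (T3) and Proposition~\ref{prop:order}. If $c_0=m+1$, all three terms vanish by Lemma~\ref{lem:auto}. So $c_0$ has the stated properties. A smaller $c$ with these properties would give $\LO(\sigma)=m+c$ by (T3).

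(3) For this $c$ we have $z(c)=d(c)=k(c)=0$, and $(\chi,c)$ is not a summand. By (2) it remains to find $Y$. By (T4), at each place some space of dimension $m+c$ has a non-zero lift.

At an inert place where all data are unramified, both spaces do. Indeed, if one did not, (T4) would give a non-zero lift in dimension $m-c$. By (T5), $\Psi_v$ would then have the exponent $\frac{c-1}{2}\ge\frac B2$, whereas all its exponents are less than $\frac{B-1}{2}+\half$. We can therefore choose local spaces with non-zero lifts whose discriminants are almost all trivial and satisfy the product formula. They come from a global $Y$ by Landherr's theorem.
\end{proof}

\section{Certain Examples}\label{sec:ex}

In this section $F$ is totally real and $E$ is totally imaginary.

\begin{thm}\label{thm:ex}
Let $1\le b<b'$, $m=b+b'$ and $\epsilon_\chi\equiv b'\bmod 2$. There exist a totally definite $X$ of dimension $m$, a character $\mu\ne\chi$ and $\sigma\in\Ac(G(X))$ such that
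\[
\psi_\sigma=(\chi,b)\boxplus(\mu,b')\qquad\text{and}\qquad\LO(\sigma)\ge m .
\]
If $m$ is odd, and $F\neq\Q$ or $b=1$, one can have $\LO(\sigma)=m+b'+1$, which is the bound of Theorem~\ref{thm:LO}(3).
\end{thm}

\begin{proof}
Take a conjugate self-dual character $\eta$ with $\epsilon_\eta\equiv m$. At real places write $\eta_v(z)=(z/\sqrt{z\bar z})^{l_v}$, so that $l_v\equiv m\bmod 2$. The product of the norm-one groups $E_v^1$ over all non-split $v$ is compact and injects into $[\U(1)]$. So each of its characters extends to a character $\alpha$ of $[\U(1)]$. Multiplying $\eta(x)$ by $\alpha(x/\bar x)$, we can change the $l_v$ by any even integers without changing $\eta$ at the finite non-split places. We arrange that $|l_v|\ge m$ for all real $v$.

If $m$ is odd, we also arrange that $L(\half,\eta)=0$. Compute the root number of $\eta$ with an additive character trivial on $E+\A$. The places above a split place contribute $1$, and replacing one odd $l_v$ by $-l_v$ changes the sign of the local root number. So the root number can be made $-1$. As $L(s,\eta^{-1})=L(s,\eta)$, the central value then vanishes. In this case let $X$ be any totally definite space of dimension $m$.

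If $m$ is even, fix an inert place $v_0$ at which $\eta$ is unramified, hence trivial. Choose $X$ totally definite with $X_{v_0}$ not split.

Put $\mu=\chi\eta$. Let $V$ be a Hermitian space of dimension $b$, definite at each real place. We lift the trivial representation of $G(V)$ to $G(X)$, with the splitting characters $\mu$ over $G(X)$ and $\eta$ over $G(V)$. Both groups are anisotropic and $m>2b$. So the Rallis inner product formula (\cite{Li1}) expresses the square of the norm of the lift as a non-zero multiple of the absolutely convergent product
\[
\prod_v\int_{G(V_v)}\langle\omega(h)\phi_v,\phi_v\rangle\,dh .
\]
At a finite place the pair is in the stable range. In the mixed model of functions on $V_v^b$, the local integral is positive when $\phi_v$ is concentrated near a basis of $V_v$.

At a real place, $G(V_v)$ acts on the Fock space as $\det^{(l_v+em)/2}$ tensored with the symmetric algebra of $m$ copies of the standard representation (if $e=1$) or of its dual (if $e=-1$). The sign $e$ changes with the sign of $V_v$. The trivial representation occurs when $-el_v\ge m$, and we choose the signs of $V$ accordingly. The lift is then non-zero. Let $\sigma$ be an irreducible constituent. It is cuspidal since $X$ is anisotropic, and it has the required parameter by (T5).

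Suppose $m$ is odd. Then $z(c)\ge1$ for all $c\in\cC$ with $c<b'$. For $b\le c<b'$ we have $k(c)=0$, so $z(c)+d(c)>2k(c)$. In particular $\LO(\sigma)\ge m$ by Theorem~\ref{thm:LO}(1). For $c<b$ we have $k(c)=1$. At each real place $\sigma_v$ is tempered, while the summand $(\chi,b)$ gives $L(s,\Psi_v\times\chi_v^{-1})$ a pole at $s_c$. So $z(c)+d(c)\ge1+[F:\Q]$, which exceeds $2$ if $F\ne\Q$. If $b=1$ there is no such $c$. In either case Theorem~\ref{thm:LO}(2) and (3) give $\LO(\sigma)=m+b'+1$.

Suppose $m$ is even and $\LO(\sigma)<m$. Take $\chi_2=1$. By (T5), $\sigma$ has a cuspidal lift $\pi$ to a space $Y$ of dimension $b'$, with $\psi_\pi=(\eta,b')$. Thus $\pi$ is one-dimensional at almost all places. By strong approximation it is the character with base change $\eta\circ\det$, so $\pi_{v_0}$ is trivial. The trivial representation of $G(Y_{v_0})$ first occurs in dimension $0$ in the split tower. By (T4), with the roles of the spaces exchanged, it first occurs in dimension $2b'+2>m$ in the tower of $X_{v_0}$. But it corresponds to $\sigma_{v_0}$, a contradiction.
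\end{proof}

For even $m$ we have $z(b)=0$, so the obstruction in this case is purely local.

\begin{prop}\label{prop:Eis}
Let $b'-b\ge3$ be odd, and let $\sigma$ be as constructed above. Although $\LO(\sigma)\ge m$, the Eisenstein series on $G(X\perp\cH_1)$ induced from $\chi|\cdot|^s\otimes\sigma$ has a pole at $s=s_b$.
\end{prop}

\begin{proof}
Let $S$ be a large finite set of places. On sections that are spherical outside $S$, the intertwining operator in the constant term is $\bigotimes_{v\in S}M_v(s)$ multiplied by
\[
\frac{\zeta_E^S(s-\frac{b-1}{2})}{\zeta_E^S(s+\frac{b+1}{2})}\cdot
\frac{L^S(s-\frac{b'-1}{2},\eta)}{L^S(s+\frac{b'+1}{2},\eta)}\cdot
\frac{L^S(2s,\varepsilon_{E/F}^b)}{L^S(2s+1,\varepsilon_{E/F}^b)} .
\]
At $s_b$ the first quotient has a pole, and the third is finite and non-zero. The numerator of the second is evaluated at $x=1-\frac{b'-b}{2}<0$, where $L(x,\eta)\ne0$. All local factors of $\eta$ are finite at $x$, because $x\ne0$ and $x+|l_v|/2>0$. So the second quotient is non-zero. Finally $M_v(s)$ has no zero, as one sees from sections supported on the open Bruhat cell. Hence the constant term has a pole.
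\end{proof}

\begin{rmk}
According to \cite[Theorem 3.1(2)]{JW}, which is also one half of the main theorem of \cite{Wu2}, such a pole would force $\LO(\sigma)<m$. That statement therefore needs a further hypothesis. In the proof of \cite[Proposition 2.1]{JW}, a global intertwining operator is taken to be bijective to the right of its last pole. In our example the second quotient vanishes at $s=b'/2>s_b$. None of (T1)--(T5) depends on this step.
\end{rmk}

\section{Certain Periods and Arthur Parameters}\label{sec:period}

\subsection{Periods in a fixed Witt tower}
Fix $\sigma\in\Ac(G(X))$ and $Y_0$. We realise the Weil representation for $Y_r$ on Schwartz functions on $X^r(\A)$ with values in the Weil representation for $Y_0$. Let $e_1,\dots,e_r$ span a maximal isotropic subspace of $\cH_r$. Let $N_r\subset G(Y_r)$ be the abelian unipotent group that fixes these vectors and $Y_0$ pointwise. Its characters $\mathbf e_T$ are indexed by skew-Hermitian matrices $T$ of size $r$, in such a way that $\omega(n)\Phi(x)=\mathbf e_{\langle x,x\rangle}(n)\Phi(x)$. We write $W_T$ for the corresponding Fourier coefficient. It vanishes on $\Theta_r(\sigma)$ unless $T$ is the Gram matrix of some $x\in X^r$.

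\begin{lemma}\label{lem:unfold}
Let $x\in X^r$ be a basis of $Z^\perp$ and $T=\langle x,x\rangle$. Then $\cP_{Y_0,Z}\ne0$ if and only if $W_T(\theta_r(f,\Phi))\ne0$ for some $f$ and $\Phi$. In that case $\Phi$ may be taken to be supported, at a given place, in any given neighbourhood of $x$.
\end{lemma}

\begin{proof}
The unfolding in \cite[Section 5.1]{JW} shows that $W_T(\theta_r(f,\Phi))(1)$ equals
\[
\int_{G(Z)(\A)\backslash G(X)(\A)}\cP_{Y_0,Z}\big(\sigma(g)f,\,\omega_{X,Y_0}(g)\Phi(g^{-1}x)\big)\,dg .
\]
This gives one direction. For the other, suppose $\cP_{Y_0,Z}(f,\phi)\ne0$. By Witt's theorem the orbit of $x$ is the smooth closed variety of tuples with Gram matrix $T$. So we may take $\Phi=u\otimes\phi$, where $u$ restricts to a small non-negative bump function around $x$ on the adelic orbit.
\end{proof}

\begin{lemma}\label{lem:mono}
If $Z'\subset Z$ are non-degenerate and $\cP_{Y_0,Z}\ne0$, then $\cP_{Y_0,Z'}\ne0$.
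\end{lemma}

\begin{proof}
Let $\varphi$ be an integrand in \eqref{eq:period} with mean value $a\ne0$. It is bounded, and its right translates by $G(Z)(\A)$ are integrands of the same kind. Take a non-zero function $u\ge0$ in $C_c(G(Z')(\A)\backslash G(Z)(\A))$. Let $u^\sharp(g)$ be the sum of $u(\gamma g)$ over $\gamma\in G(Z')(F)\backslash G(Z)(F)$. Then $u^\sharp$ is integrable on $[G(Z)]$, with positive integral.

If $\cP_{Y_0,Z'}=0$, unfolding shows that $u^\sharp$ is orthogonal to all translates of $\varphi$. The element of least norm in the closed convex hull of these translates in $L^2([G(Z)])$ is invariant, so it is the constant $a$. It is the limit almost everywhere of a uniformly bounded sequence of convex combinations. Dominated convergence gives $a\int u^\sharp=0$, a contradiction.
\end{proof}

The case $j=0$ of the next lemma is Li's theorem on non-singular Fourier coefficients (\cite{Li2}).

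\begin{lemma}\label{lem:complete}
Let $\pi\in\Ac(G(Y_r))$, and let $T'$ be non-degenerate of size $j\le r$. If the coefficient $W_{T'}$ along $N_j$ is non-zero on $\pi$, then so is $W_{\diag(T',T'')}$ for some non-degenerate $T''$ of size $r-j$.
\end{lemma}

\begin{proof}
It is enough to pass from $j<r$ to $j+1$. Let $U$ be the unipotent radical of the stabiliser of $\langle e_1,\dots,e_j\rangle$ in $G(\cH_{j+1})$. View $\SL_2$ as the special unitary group of the last hyperbolic plane of $\cH_{j+1}$. Through $T'$, the group $U$ maps onto a Heisenberg group. Its theta functions $\vartheta_\xi$ extend to $U(\A)\rtimes\SL_2(\A)$, and they are dense in the $\mathbf e_{T'}$-isotypic part of $L^2([U])$. (For $j=0$ take $\vartheta_\xi=1$.) So for some $\varphi\in\pi$ and some $\xi$ the function
\[
h\mapsto\int_{[U]}\varphi(uh)\overline{\vartheta_\xi(uh)}\,du
\]
on $[\SL_2]$ is non-zero. It is rapidly decreasing, hence not constant. The group $\SL_2(F)$ and the adelic upper unipotent group generate a dense subgroup of $\SL_2(\A)$. So the function has a non-zero Fourier coefficient with index $t\ne0$. Unfolding $\vartheta_\xi$ expresses this coefficient as
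\[
\int_{\A_E^j}W_{\diag(T',t)}(\varphi)(ah)\,\overline{\omega(ah)\xi(0)}\,da,
\]
where $a$ runs over the intersection of $U(\A)$ with the Levi subgroup $\GL_{j+1}(\A_E)$. Hence $W_{\diag(T',t)}\ne0$ on $\pi$.
\end{proof}

Let $\pi=\Theta_{r_0}(\sigma)$ be the first occurrence in the tower of $Y_0$. Let $\Sigma$ be the set of real places of $F$ that do not split in $E$. For $v\in\Sigma$, call a non-degenerate skew-Hermitian space of dimension $r_0$ over $E_v$, with Gram matrix $T_v$, \emph{admissible} if $\pi_v$ has a non-zero continuous $(N_{r_0}(F_v),\mathbf e_{T_v})$-equivariant functional. Once $r_0$ is known this is a local condition, since $\pi_v$ is the local theta lift of $\sigma_v$.

\begin{thm}\label{thm:whichZ}
Let $Z\subset X$ be non-degenerate of codimension $r$.
\begin{enumerate}
\item If $r<r_0$, then $\cP_{Y_0,Z}=0$. For some $Z$ with $r=r_0$, $\cP_{Y_0,Z}\ne0$.
\item If $r>r_0$, then $\cP_{Y_0,Z}\neq0$ if and only if $Z_v^\perp$ contains an admissible subspace for every $v\in\Sigma$.
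\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Proposition 5.1]{JW}, and follows from Lemmas~\ref{lem:unfold} and \ref{lem:complete}. We prove (2).

Suppose $T_v$ is admissible and embeds in $Z_v^\perp$ for each $v\in\Sigma$. Choose a Schwartz function $u_v$ on $N_{r_0}(F_v)$ whose Fourier transform is non-zero at $T_v$ and supported in the open set of matrices equivalent to $T_v$. Applying the equivariant functional shows that $\pi_v(u_v)\ne0$. So there is a non-zero $\varphi\in\pi$ in the image of $\prod_{v\in\Sigma}\pi_v(u_v)$. By real approximation, $\varphi(h)\ne0$ for some $h$ that is trivial at $\Sigma$.

Then $W_T(\varphi)(h)\neq0$ for some $T$, and this $T$ is equivalent to $T_v$ at each $v\in\Sigma$. It is non-degenerate if $\Sigma$ is not empty, and may be taken so by Lemma~\ref{lem:complete} otherwise. As $r>r_0$, the form $T$ embeds in $Z_v^\perp$ at the places outside $\Sigma$ too. By the Hasse principle it embeds in $Z^\perp$. The orthogonal complement in $X$ of its image contains $Z$, and Lemmas~\ref{lem:unfold} and \ref{lem:mono} give $\cP_{Y_0,Z}\ne0$.

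Conversely, suppose $Z_v^\perp$ has no admissible subspace for some $v\in\Sigma$. Let $\Omega_j\subset X_v^j$ be the set of linearly independent tuples whose span embeds isometrically in $Z_v^\perp$. It is stable under $G(X_v)\times\GL_j(E_v)$. Say that $\Phi$ is \emph{carried by} $\Omega_j$ if $\Phi(x)=0$ whenever $x_v\notin\Omega_j$. We claim that $\theta_j(f,\Phi)=0$ for all such $\Phi$, when $r_0\le j\le r$. Since $\Omega_r$ is a neighbourhood of any basis of $Z^\perp$, the claim and Lemma~\ref{lem:unfold} give $\cP_{Y_0,Z}=0$.

Let $j=r_0$. If $\theta_{r_0}(f,\Phi)\neq0$, it is non-zero at some $h$ with $h_v=1$. So $W_T\ne0$ on $\pi$ for the Gram matrix $T$ of a rational point of $\Omega_{r_0}$. After a change of basis, $T=\diag(T',0)$ with $T'$ non-degenerate. By Lemma~\ref{lem:complete}, some non-degenerate $\diag(T',T'')$ is admissible at $v$, and then so is $\diag(T',\varepsilon T'')$ for all $\varepsilon>0$. The Gram map is a submersion on linearly independent tuples in $Z_v^\perp$, so its image is open. The image contains $T$, hence also $\diag(T',\varepsilon T'')$ for small $\varepsilon$. This is a contradiction.

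Let $j>r_0$, and let $P$ be the stabiliser of the line $Ee_j$. By the tower property (\cite[Proposition 3.1]{Wu1}), the constant term along $P$ satisfies
\[
\theta_j(f,\Phi)_P(h'h)=\theta_{j-1}\big(f,(\omega(h)\Phi)(\cdot,0)\big)(h'),\qquad h'\in G(Y_{j-1})(\A).
\]
Take $h$ with $h_v=wp$, where $w$ is the Weyl element of the last hyperbolic plane and $p$ lies in the group generated by $\GL(E_ve_j)$ and the unipotent radical of $P(F_v)$. The element $p$ acts by a substitution from $\GL_j(E_v)$ and by operators on the values of $\Phi$. So it preserves the property of being carried by $\Omega_j$. Applying $w$ and setting $x_j=0$ amounts to integrating over $x_{j,v}\in X_v$. Deleting the last vector maps $\Omega_j$ into $\Omega_{j-1}$. Hence $(\omega(h)\Phi)(\cdot,0)$ is carried by $\Omega_{j-1}$.

By induction the constant term along $P$ vanishes whenever the $v$-component lies in the open Bruhat cell, so it vanishes identically. By the tower property again, the constant terms along the other maximal parabolic subgroups are constant terms of this one. Thus $\theta_j(f,\Phi)$ is cuspidal, and it is zero by (T1).
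\end{proof}

In particular, if $X$ is definite at all places of $\Sigma$, for instance if $F$ is totally imaginary, then every $Z$ of codimension greater than $r_0$ carries a non-zero period.

\subsection{The criterion for $(\chi,b)$-factors}
If $Z$ has codimension $r$, the index of $\cP_{Y_0,Z}$ is $m-\dim Y_r$. So Theorem~\ref{thm:whichZ}(1) gives
\begin{equation}\label{eq:beta}
\beta(\sigma,\chi)=m-\LO(\sigma),
\end{equation}
and Theorem~\ref{thm:LO} computes the largest index for every $\sigma$. In particular $\beta(\sigma,\chi)\ge-B-2$, and if $\beta(\sigma,\chi)$ is positive, then $(\chi,\beta(\sigma,\chi))$ is a summand of $\psi_\sigma$. We now come to the main result.

\begin{thm}\label{thm:main}
Let $\sigma\in\Ac(G(X))$ have parameter $\psi_\sigma=\boxplus_i(\tau_i,b_i)$. Suppose $\chi$ is one of the $\tau_i$, and let $b$ be the largest integer such that $(\chi,b)$ is a summand. Then every period of index greater than $b$ vanishes, and the following are equivalent.
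\begin{enumerate}
\item $\cP_{Y_0,Z}\neq0$ for some $Y_0$ and $Z$ with $\dim Z\ge\half(m+b+\dim Y_0)$.
\item $\cP_{Y_0,Z}\neq0$ for some $Y_0$ and $Z$ with $\dim Z=\half(m+b+\dim Y_0)$.
\item $L(\half,\tau_i\times\chi^{-1})\ne0$ whenever $b_i-b$ is odd and positive, and $d_v(b)=0$ at every non-split place $v$.
\end{enumerate}
When they hold, all non-zero periods of index at least $-b$ have the same $Y_0$, up to isometry. The local conditions in (3) are automatic if all $b_i\le b+1$, and the whole of (3) is automatic if all $b_i\le b$.
\end{thm}

\begin{proof}
We have $k(b)=0$. By \eqref{eq:beta} and Theorem~\ref{thm:LO}(1), $\beta(\sigma,\chi)\le b$, with equality if and only if $z(b)+d(b)=0$. The terms of $z(b)$ are non-negative. By Proposition~\ref{prop:defect} so are those of $d(b)$, and they vanish at split places. Hence $z(b)+d(b)=0$ is equivalent to (3).

Non-zero periods of index $b$ and of index at least $-b$ give non-zero lifts to two spaces whose dimensions have sum at most $2m$. By (T4) these lie in the same Witt tower at every place. By Landherr's theorem they have the same anisotropic kernel. The last assertion follows from Lemma~\ref{lem:auto}(1).
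\end{proof}

\begin{rmk}
By Theorem~\ref{thm:ex}, the two thresholds in the last assertion are sharp. The central condition can fail when $B=b+1$, and the local condition can fail when $B=b+2$. For $b=1$ and any odd $m\ge3$, the same theorem gives a $\sigma$ with a summand $(\chi,1)$ and $\beta(\sigma,\chi)=-m$.
\end{rmk}

\subsection{Periods on a global Arthur packet}
Call $\psi$ \emph{cohomological} at $v\in\Sigma$ if its infinitesimal character at $v$ is that of a finite-dimensional representation of the compact group $\U(m)$. For such parameters the local conditions disappear once $\sigma$ is allowed to vary.

\begin{thm}\label{thm:packet}
Let $\psi=\boxplus_i(\tau_i,b_i)$ be a global Arthur parameter that is cohomological at two places $v_1,v_2\in\Sigma$. Let $(\chi,b)$ be a summand, with $b$ largest for the given $\chi$. There exist $X$ and $\sigma\in\Ac(G(X))$ with $\psi_\sigma=\psi$ and a non-zero period of index $b$ if and only if \eqref{eq:central} holds.
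\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} it is enough to construct a cuspidal $\sigma$ with parameter $\psi$ and $d(b)=0$. Fix $X^*$ of dimension $m$ with $G(X^*)$ quasi-split. Take $X_{v_2}$ definite, and $X_v=X_v^*$ for $v\ne v_1,v_2$. By Landherr's theorem, a signature $(m-q,q)$ at $v_1$ completes these data to a global space exactly when $q$ lies in a certain class modulo $2$.

Let $v\ne v_1,v_2$ be non-split, and take $c=b$ in the definition of $\fp$. The stable standard character attached to the parameter of $\Psi_v$ occurs in $D_v^{\psi,0}$. So $D_v^{\psi,0}$ lies in $R_n$ for $n=\fp(\Psi_v)$ and for no smaller $n$. It therefore has a constituent $\sigma_v^\circ$ with $\fp(\sigma_v^\circ)=\fp(\Psi_v)$. At a split place let $\sigma_v^\circ$ be its unique constituent. Outside a large finite set let $f_v$ be the unit of the spherical Hecke algebra. At the remaining $v\ne v_1,v_2$, choose $f_v$ with trace $1$ on $\sigma_v^\circ$ and trace $0$ on the finitely many other constituents of all the $D_v^{\psi_1,\psi_2}$.

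At $v_1$ and $v_2$, the stable character of $\psi$ is that of Adams and Johnson (\cite{AJ,AMR}). In its expansion into stable standard characters, the discrete series packet has coefficient $\pm1$. So $D_{v_2}^{\psi,0}\ne0$, and we choose $f_{v_2}$ on which it does not vanish.

The discrete series of the groups $\U(m-q,q)$ with the infinitesimal character of $\psi$ at $v_1$ are indexed by the characters $\rho$ of $\{\pm1\}^m$, and $\rho(-1)$ corresponds to the parity of $q$. Restrict to the parity found above. Let $X_\rho$ be the corresponding global space and $f_\rho$ a pseudo-coefficient of the discrete series. By Shelstad's character identities (\cite{Sh}),
\[
D_{v_1}^{\psi_1,\psi_2}(f_\rho)=n(\psi_1,\psi_2)\,\rho(t),
\]
where $t\in\{\pm1\}^m$ marks the coordinates of the infinitesimal character that belong to $\psi_2$. The constant $n(\psi_1,\psi_2)$ does not depend on $\rho$, and $n(\psi,0)\neq0$. If $\psi_2\ne0$, then $t\ne\pm1$ and $\sum_\rho\rho(t)=0$. Summing \eqref{eq:trace} over $\rho$, we obtain
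\[
\sum_\rho\tr\big(f_\rho\otimes f^{v_1}\mid L^2_\psi(X_\rho)\big)=2^{m-1}a(\psi,0)\,n(\psi,0)\prod_{v\ne v_1}D_v^{\psi,0}(f_v)\neq0 .
\]
So some irreducible $\sigma\subset L^2_\psi(X_\rho)$ has $\tr\sigma_v(f_v)\ne0$ for all $v\neq v_1$. It is cuspidal because $X_\rho$ is anisotropic. As in the proof of Proposition~\ref{prop:defect}, each $\sigma_v$ occurs in some $D_v^{\psi_1,\psi_2}$. The choice of the $f_v$ then gives $d_v(b)=0$ for $v\ne v_1,v_2$. At $v_1$ and $v_2$ we have $d_v(b)=0$ by Lemma~\ref{lem:auto}(2).
\end{proof}

\end{document}
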